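\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\begin{document}

\begin{center}
{\bf\large TWO ELEMENTS OF AN AUTOMORPHIC ORBIT}

{\bf\large RECOGNIZE AUTOMORPHISMS OF A FREE GROUP}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent An endomorphism of a free group of finite rank that preserves a non-trivial automorphic orbit is known to be an automorphism. We show that it is enough to check two elements of the orbit, chosen independently of the endomorphism. The number two is best possible. More generally, with one necessary exception in rank 2, two elements of an orbit distinguish embeddings onto free factors among all homomorphisms to free groups with non-cyclic image, even if the images of these elements are only required to have bounded length up to automorphisms.
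\end{abstract}

\section{Introduction}

Throughout, $F_n$ is the free group on $x_1,\dots,x_n$, where $n\ge2$, and $O(u)$ is the orbit of $u\in F_n$ under $\Aut F_n$. Shpilrain \cite{Sh1} asked whether an endomorphism $\phi$ with $\phi(O(u))\subseteq O(u)$, $u\ne1$, must be an automorphism. This was proved for $n=2$ by Shpilrain \cite[Theorem 1.1]{Sh2} and by Ivanov \cite{I2}. Lee then proved it for all $n$, first for the orbit of primitive elements \cite{L1} and then for every orbit \cite{L2}.

The hypothesis of these theorems consists of infinitely many conditions. In \cite{L1}, for example, $\phi$ is evaluated on primitive words whose exponents grow with the lengths of the $\phi(x_i)$. We show that two conditions, fixed in advance, are enough.

\hd{Theorem 1.1.} {\it For every non-trivial $u\in F_n$ there is $v\in O(u)$ with the following property: any endomorphism $\phi$ of $F_n$ such that $\phi(u)\in O(u)$ and $\phi(v)\in O(u)$ is an automorphism.}

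\medskip
This determines, for every orbit, the least number of elements one has to check. If $u$ lies in no proper retract, then one element suffices by a theorem of Turner \cite{T}. If $u$ lies in a proper retract, then every single element of $O(u)$ is fixed by a proper retraction, so the number is exactly two. In the latter case, which includes primitive elements, we know of no earlier result that gives even a finite set.

Theorem 1.1 comes from a statement in which the target group is arbitrary and the images may lie in other orbits. The letter $F$ always denotes a free group of finite rank. For $g\in F$, let $m(g)$ be the least cyclically reduced length of $g$ over all bases of $F$.

\hd{Definition.} An element $u\in F_n$ is {\it admissible} if $u\ne1$ and, in case $n=2$, it is not conjugate to a power of $[x_1,x_2]$.

\hd{Theorem 1.2.} {\it Let $u\in F_n$ be admissible and let $\ell\ge0$ be an integer. There is $v\in O(u)$ such that, for every $F$, every homomorphism $\phi:F_n\to F$ with non-cyclic image and with $m(\phi(u))\le\ell$, $m(\phi(v))\le\ell$ is an isomorphism onto a free factor of $F$.}

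\medskip
Neither restriction can be dropped. The orbit of $[x_1,x_2]^k$ in $F_2$ consists of at most two conjugacy classes, and for $n\ge3$ any two elements of $F_n$ are killed by a homomorphism onto $\mathbb Z$.

\hd{Corollary 1.3.} {\it There is a primitive word $v(x_1,\dots,x_n)$ such that elements $t_1,\dots,t_n$ of any $F$ form part of a basis if and only if $t_1$ and $v(t_1,\dots,t_n)$ are primitive.}

\hd{Corollary 1.4.} {\it If a homomorphism $F_n\to F$ with non-cyclic image takes the orbit of an admissible element into a finite union of $\Aut F$-orbits, then it is an isomorphism onto a free factor.}

\medskip
The element $v$ is built by applying $n$ automorphisms of the form $x\mapsto xW$, with $W$ very long. We show that $\phi$ can keep both test elements short only if the last of these automorphisms is matched by an automorphism of $F$. It can then be removed, and the argument repeats.

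Several ingredients have predecessors. The combination of high powers, Whitehead graphs and minimization in a double coset is used in \cite{I2,L1}. Lemma 2.1 is a variant of the orbit-blocking argument of Koch-Hyde, O'Connor, Olive and Shpilrain \cite{KOOS}, proved by the folding method of \cite{HW}. Lemma 2.2 is a quantitative form of Baumslag's lemma on big powers \cite{Ba}. The word in Lemma 2.3 is in the spirit of the C-test words of Ivanov and Lee \cite{I1,L3}, and Lemma 2.4 is modelled on the counting functions of Brooks \cite{Br}.

Our $v$ is extremely long, and we leave the following open.

\hd{Problem.} How does the length of the shortest word $v$ in Corollary 1.3 grow with $n$?

\section{Preliminaries}

We use the following facts freely (see \cite{LS}). Roots in $F$ are unique, and free factors are closed under taking roots. Commutation is transitive on $F\setminus\{1\}$. A free factor meets any subgroup in a free factor of that subgroup. By Nielsen's theorem, $g,h$ form a basis of $F_2$ if and only if $[g,h]$ is conjugate to $[x_1,x_2]^{\pm1}$; in particular, admissibility is a property of the orbit. If $g,h$ do not commute, then neither $[g,h]$ nor $g^ah^b$ with $a,b\ge2$ is a proper power \cite{Sc,LSc}.

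Also, $m(g)$ does not increase when $F$ is replaced by a free factor containing $g$. To see this, take a basis realizing $m(g)$ and collapse a maximal tree in the Stallings graph \cite{St1} of the factor.

Fix a basis $Y$ of $F$. Elements of $Y^\pm=Y\cup Y^{-1}$ are {\it letters}; $|g|$ is the length of $g$, and $\|g\|$ is the length of its (reduced) cyclic word. The {\it Whitehead graph} $\Wh(g)$ has vertex set $Y^\pm$ and one edge $\{z,z'^{-1}\}$ for each {\it turn}, that is, each occurrence of a two-letter subword $zz'$ in the cyclic word $g$. If $g$ lies in no proper free factor and $\|g\|=m(g)$, then $\Wh(g)$ is connected and has no cut vertex \cite{W,St2}.

Let $Y^\pm=Z\sqcup\{y\}\sqcup Z'$ with $y^{-1}\in Z'$. The Whitehead automorphism $\sigma_{Z,y}$ sends a letter $z$ to $y^{-i}zy^{j}$, where $i=1$ if $z^{-1}\in Z$, $j=1$ if $z\in Z$, and $i,j$ are $0$ otherwise. It inserts a letter at each turn joining $Z$ to $Z'$, and deletes a letter at each turn joining $Z$ to $y$. So, if $e(\cdot,\cdot)$ counts edges of $\Wh(g)$,
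\begin{equation}
\|\sigma_{Z,y}(g)\|\le\|g\|+e(Z,Z')-e(Z,y).
\end{equation}

\hd{Lemma 2.1.} {\it If $F$ is not cyclic and $m(g)\le\ell$, then there is a partition $Y^\pm=Z\sqcup\{y\}\sqcup Z'$ with $Z,Z'$ non-empty and $e(Z,Z')\le\ell$ in $\Wh(g)$.}

\hd{Proof.} Take a basis $Y'$ realizing $m(g)$, and conjugate it so that its total $Y$-length is minimal. The cyclic word $g$ is a concatenation of at most $\ell$ subwords of elements of $Y'^\pm$. So it suffices to find a partition such that no turn inside an element of $Y'$ joins $Z$ to $Z'$. This is trivial if $Y'\subseteq Y^\pm$.

Otherwise, fold the wedge of loops labelled by $Y'$ onto the rose of $Y$. The folds preserve rank, so the graph before the last fold has two vertices $P,Q$. It has two edges with the same label $y$, both starting at $P$, and every letter of $Y^\pm\setminus\{y,y^{-1}\}$ labels exactly one oriented edge. Let $Z$ and $Z'$ consist of the letters other than $y$ whose edges end at $P$ and at $Q$ respectively. No turn of a path in this graph joins $Z$ to $Z'$, and $y^{-1}\in Z$. If $Z'$ were empty, $Q$ would have valence one and so would be the base vertex. Every element of $Y'$ would then begin with $y^{-1}$ and end with $y$, contrary to minimality. $\Box$

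\medskip
Now let $\omega\ne1$ be cyclically reduced, let $p=|\omega|$, and let $L$ be the axis of $\omega$ in the Cayley tree; thus $1\in L$. Recall that the axes of non-commuting elements $g,h$ overlap in length less than $\|g\|+\|h\|$. We have $cL=L$ exactly when $c$ commutes with $\omega$, and distinct translates of $L$ overlap in length less than $p$.

The {\it core} of a segment is obtained by removing length $p$ from each end. If two distinct translates of $L$ meet a geodesic in segments of length at least $p$, then each of these segments misses the core of the other.

Call $c\in F$ {\it $D$-transversal} if $cL\ne L$ and the nearest-point projections of $cL$ and $c^{-1}L$ to $L$ lie within $Dp$ of $1$. These projections have diameter less than $p$. Hence, for $c$ not commuting with $\omega$:

\smallskip
(T1) if $c$ and $c^{-1}$ project to within $Dp$ of $1$, for instance if $|c|\le Dp$, then $c$ is $(D+1)$-transversal;

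(T2) $c=\omega^ic'\omega^{i'}$ for some 2-transversal $c'$ and some integers $i,i'$.

\smallskip
We also need an observation about lines $L_1,L_2,\dots$ in a tree:

\smallskip
(T3) if, on each intermediate line $L_i$, the projections of $L_{i-1}$ and $L_{i+1}$ are disjoint, then for $j>i$ the projection of $L_j$ to $L_i$ lies in that of $L_{i+1}$.

\smallskip\noindent
Indeed, for $j>i+1$, induction shows that $L_j$ and $L_i$ have disjoint projections to $L_{i+1}$. So every path between them meets $L_{i+1}$.

\hd{Lemma 2.2.} {\it Let $c_1,\dots,c_k$ be $D$-transversal, let $|a_i|\ge2D+3$, and put $g_i=\omega^{a_1}c_1\cdots\omega^{a_{i-1}}c_{i-1}$.

{\bf (a)} The geodesic $[1,g_k\omega^{a_k}]$ meets the distinct lines $g_iL$, $1\le i\le k$, in segments whose endpoints lie within $Dp$ of $g_i$ and $g_i\omega^{a_i}$.

{\bf (b)} The cyclic word $g_{k+1}$ has $k$ disjoint subwords, the $i$th being a subword of a power of $\omega$ of length at least $(|a_i|-2D-2)p$.}

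\hd{Proof.} The lines $g_{i-1}L$ and $g_{i+1}L$ project to $g_iL$ within $Dp$ of $g_i$ and $g_i\omega^{a_i}$ respectively. Now (a) follows from (T3), applied in both directions. For (b), put $g=g_{k+1}$ and extend the sequence to all $i\in\mathbb Z$ by $g_{i+k}=gg_i$. By (T3) we have $g\ne1$, and the axis of $g$, being the limit of the geodesics $[g^{-j},g^j]$, meets every $g_iL$ in a segment as in (a). The cores of these segments are disjoint and form $k$ orbits under $\langle g\rangle$. $\Box$

\medskip
It follows that for non-commuting $g,h$ and $a,b\ge10$,
\begin{equation}
\|g^ah^b\|,\ \|[g^a,h^b]\|\ \ge\ \max(\|g\|,\|h\|).
\end{equation}
Indeed, by symmetry assume $\|g\|\ge\|h\|$. Conjugate so that $1$ is a point of the axis of $g$ closest to the axis of $h$. For $\omega=g$, the elements $h^{\pm b}$ are 3-transversal by (T1), and Lemma 2.2(b) applies.

\hd{Lemma 2.3.} {\it Let $B$ be free on $y_1,\dots,y_d$, where $d\ge2$. There are $w\in[B,B]$ and $C>0$ such that for every $\psi:B\to F$ with non-cyclic image:

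{\bf (a)} $\psi(w)\ne1$, and every free factor containing $\psi(w)$ contains $\psi(B)$;

{\bf (b)} given a basis of $F$, one can conjugate $\psi$ so that $\psi(w)$ is cyclically reduced and $|\psi(y_i)|\le C|\psi(w)|$ for all $i$.}

\hd{Proof.} Let $G$ be the set of all $y_i$ and $y_iy_j$, and let $f_1,\dots,f_K$ list the commutators $[g^{10},h^{10}]$ with $g,h\in G$. Put
$$E_j=30^{j-1},\qquad w_1=f_1,\qquad w_{j+1}=w_j^{10}f_{j+1}^{20E_j},\qquad w=w_K.$$
We claim the following for each $j$. The element $\psi(w_j)$ is trivial or is at most an $E_j$th power of a generator of its centralizer. For $i\le j$ we have $\|\psi(w_j)\|\ge\|\psi(f_i)\|$, and every free factor containing $\psi(w_j)$ contains $\psi(f_i)$.

This is clear for $j=1$. For the induction step put $a=\psi(w_j)$ and $b=\psi(f_{j+1})$. The case $b=1$ is clear. If $b\ne1$ commutes with $a$, then $a=b^i$ with $|i|\le E_j$, because $b$ is not a proper power. So $\psi(w_{j+1})$ is a power of $b$ with exponent between $10E_j$ and $30E_j$, and the claim follows. If $a,b$ do not commute, then $\psi(w_{j+1})$ is not a proper power, and (2) applies. It is not primitive in $\langle a,b\rangle$, as its exponent sums are divisible by 10. So it lies in no proper free factor of $\langle a,b\rangle$, and any free factor of $F$ containing it contains $a$ and $b$. This proves the claim.

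For the same reason, a free factor containing $[g^{10},h^{10}]\ne1$ contains $g$ and $h$. Each non-trivial $\psi(g)$, $g\in G$, fails to commute with some $\psi(y_i)$. This gives (a), and by (2) it also gives $\|\psi(g)\|\le p:=\|\psi(w)\|$ for all $g\in G$.

The vertices moved at most $p$ by $\psi(y_i)$ span a subtree. Any two of these subtrees meet: if the axes of $\psi(y_i)$ and $\psi(y_j)$ are at distance $\delta>0$, then $\|\psi(y_i)\|+\|\psi(y_j)\|+2\delta=\|\psi(y_iy_j)\|\le p$. By Helly's property, all the subtrees have a common vertex. It is moved at most $|w|p$ by $\psi(w)$, so it lies within $|w|p/2$ of the axis of $\psi(w)$. Conjugating its projection on that axis to $1$ gives (b) with $C=|w|+1$. $\Box$

\medskip
Return to $\omega$ and $L$, and orient the translates of $L$ equivariantly. A {\it run} of $g\in F$ is an intersection of $[1,g]$ with a translate of $L$. For an integer $r\ge4p$, define $\iota_r(g)\in F*\langle s\rangle$ by inserting one new letter into each run of length exactly $r$ in the word $g$. The letter is placed at distance $\lfloor r/2\rfloor$ from the initial point of the run, in the orientation of its line. It is $s$ if $[1,g]$ agrees with this orientation, and $s^{-1}$ otherwise. Then $\iota_r(g^{-1})=\iota_r(g)^{-1}$, and $\iota_r(g)=g$ when $|g|<r$.

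\hd{Lemma 2.4.} {\it If $g_1\cdots g_j=1$, then $\iota_r(g_1)\cdots\iota_r(g_j)=1$ for all but at most $9j$ values of $r\ge4p$.}

\hd{Proof.} Using partial products, it suffices to show that there are at most 9 exceptions when $j=3$. Consider the tripod spanned by $1,g_1,g_1g_2$. A line missing its center gives the same run on two sides, traversed in opposite directions, or gives no run. The corresponding inserted letters cancel. A line through the center that gives a run of length at least $4p$ shares an initial segment of length at least $2p$ with some leg. There is at most one such line for each leg. Exclude the lengths of the at most 9 runs given by these lines. $\Box$

\hd{Lemma 2.5.} {\it Let $H\le F$ be finitely generated. Suppose $\mathrm{Hom}(H,\mathbb Q)$ is spanned by homomorphisms $\chi$ of the following kind: $F$ has a basis $Y\ni t$ such that $H=\langle t\rangle*H_0$ with $H_0\le\langle Y\setminus\{t\}\rangle$, and $\chi$ is the exponent sum of $t$. Then $H$ is a free factor of $F$.}

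\hd{Proof.} Choose decompositions $F=A*E$ and $H=K*E$, with $K\le A$ and the rank of $E$ maximal ($E=1$ is allowed). Then $K=A\cap H$. Suppose $K\ne1$. Since $K$ is a free factor of $H$, one of the given $\chi$ is non-zero on $K$.

Consider the based Stallings graphs in the corresponding basis $Y$. The map $\Gamma_K\to\Gamma_A\times\Gamma_H$ is injective, and $\Gamma_H$ has only one $t$-edge. So distinct $t$-edges of $\Gamma_K$ have distinct images in $\Gamma_A$. As $\chi(K)\ne0$, some $t$-edge $e$ of $\Gamma_K$ is non-separating. Let $k\in K$ be a loop crossing $e$ once. It also crosses the image of $e$ in $\Gamma_A$ once. Removing these two edges gives $K=K_0*\langle k\rangle$ and $A=A_0*\langle k\rangle$ with $K_0\le A_0$, contrary to the choice of $E$. So $K=1$ and $H=E$. $\Box$

\section{Proofs}

A {\it splitting} $S=(x,B)$ is a decomposition $F_n=\langle x\rangle*B$ with $x\ne1$. Let $\chi_S:F_n\to\mathbb Z$ send $x$ to $1$ and $B$ to $0$. We say that $\phi:F_n\to F$ {\it respects} $S$ if $\phi(x)\ne1$ and $F=\langle\phi(x)\rangle*A_0$ for some $A_0\supseteq\phi(B)$.

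Call $\psi:B\to F$ {\it non-degenerate} if its image is non-cyclic when $n\ge3$, and non-trivial when $n=2$. For such $\psi$, take $w$ and $C$ from Lemma 2.3 if $n\ge3$. If $n=2$, let $w$ generate $B$ and put $C=1$; parts (a) and (b) of that lemma still hold. We call $\psi$ {\it normalized} for a basis of $F$ if it satisfies the conclusion of (b). In that case we put $\omega=\psi(w)$ and $p=|\omega|$.

Extend $\psi$ to $F_n\to\langle x\rangle*F$ by $x\mapsto x$. The image of $v\in F_n$ is conjugate either into $F$, in which case we put $k=0$, or to a cyclically reduced product
\begin{equation}
x^{e_1}b_1\cdots x^{e_k}b_k,\qquad e_i=\pm1,\quad b_i\in\psi(B).
\end{equation}
An index $i$ (modulo $k$) is {\it straight} if $e_i=e_{i+1}$. If it is not straight, then $b_i\ne1$. The {\it weight} $\lambda(v)$, relative to $S$ and $\psi$, is $k$ when $n\ge3$, and is the number of straight indices when $n=2$.

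Substituting $at_0a'$ for $x$ in (3) gives a conjugate of $t_0^{e_1}J_1\cdots t_0^{e_k}J_k$, where
$$J_i=a'b_ia,\qquad a^{-1}b_ia'^{-1},\qquad a'b_ia'^{-1},\qquad a^{-1}b_ia$$
for $(e_i,e_{i+1})=(1,1),(-1,-1),(1,-1),(-1,1)$ respectively. We call the $J_i$ the {\it junctions} of $v$ for $(a,a')$.

\hd{Lemma 3.1.} {\it Given $S=(x,B)$, a finite set $V\subset F_n$ and an integer $q\ge4$, there is $W\in B$ with the properties below. Let $\tau$ be the automorphism that fixes $B$ and sends $x$ to $xW$. Let $\psi:B\to F$ be non-degenerate and normalized, and let $v_0,v_1\in V$.

{\bf (a)} If $n\ge3$, then $W\in[B,B]$. If $n=2$, then $W$ is a fifth power.

{\bf (b)} Let $\phi:F_n\to F$ extend $\psi$ and have non-cyclic image. For some $\ve\in\{0,1\}$, the cyclic word $\phi\tau^\ve(v_\ve)$ has $\lambda(v_\ve)$ disjoint subwords $\omega^{\pm q}$.

{\bf (c)} Let $a,a',d_0,d_1\in F$, and put $a_\ve=ad_\ve$ and $a'_\ve=d_\ve^{-1}a'\psi(W)^\ve$. For some $\ve\in\{0,1\}$, all junctions of $v_\ve$ for $(a_\ve,a'_\ve)$ are non-trivial, and at least $\lambda(v_\ve)/2$ of them contain $\omega^{\pm2}$.}

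\hd{Proof.} Let $\nu$ bound the lengths of elements of $V$ in the basis formed by $x$ and the basis of $B$. In (3) we have $k\le\nu$ and $|b_i|\le C\nu p$. Put $t=\phi(x)$. Below, $N$ is sufficiently large in terms of $n,C,\nu,q$ only.

\smallskip
{\it Case $n\ge3$.} Put $k_0=9(8\nu+14)+1$. Let the sequence $z_1,\dots,z_J$ run through the basis of $B$ exactly $k_0$ times, and set
$$W=w^N\prod_{j=1}^J z_j\,w^{2^{2j-1}N}z_j^{-1}w^{2^{2j}N}\ \in[B,B].$$
In $\psi(W)$, cancel the pairs $\psi(z_j)^{\pm1}$ that commute with $\omega$. At least one basis element has image not commuting with $\omega$. So we obtain
$$\psi(W)=\omega^{N_1}c_1\cdots c_{h-1}\omega^{N_h},\qquad k_0\le h\le2J+1.$$
Here the $N_i$ are distinct positive multiples of $N$, and the $c_i$ have length at most $Cp$ and are $D$-transversal for $D=C+1$.

By Lemma 2.2(a), $\psi(W)$ has $h$ runs with lengths within $2Dp$ of the numbers $N_ip$. Any other run of length at least $p$ misses their cores, and so has length at most $h(3D+2)p$. Thus there are at least $k_0$ integers $r>\max(C\nu,q+3)p$ such that $\psi(W)$ has exactly one run of length $r$. By Lemma 2.4, for any system of equations with at most $8\nu+14$ factors in all, one of these $r$ is such that $\iota=\iota_r$ preserves every equation. Let $\eta(g)$ be the exponent sum of $s$ in $\iota(g)$. Then $\iota(b_i)=b_i$ and $\eta(\psi(W))=\pm1$.

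For (b), use the equation $t'=t\psi(W)$, together with the two equations that express (3) for $v_0$ at $x=t$, and for $v_1$ at $x=t'$, in the form $dfd^{-1}$ with $f$ cyclically reduced. One of $\eta(t),\eta(t')$ is non-zero. Choose $\ve$ accordingly, and let $\hat t$ be the corresponding element $\iota(t)$ or $\iota(t')$. The cyclically reduced word $\iota(f)$ is conjugate to the value of (3) at $x=\hat t$.

We claim that $\iota(f)$ has at least $k$ letters $s^{\pm1}$. Write $\hat t=ut_0u'$, where $u,u'\in F$ and $t_0$ begins and ends with $s^{\pm1}$. The junctions for $(u,u')$ lie in $F$, and only straight ones can be trivial. So we get either a conjugate of $t_0^{\pm k}$, or a cyclic product of powers $t_0^j$ with $\sum|j|=k$, separated by non-trivial elements of $F$. The cyclic word $t_0$ involves $s$, since its exponent sum is non-zero. Hence the reduced word $t_0^j$ begins and ends with $s^{\pm1}$, and even its cyclic reduction has at least $|j|$ such letters. This proves the claim. So $f$ has at least $k$ runs of length $r$. Their cores are disjoint and contain $\omega^{\pm q}$, which proves (b).

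For (c), use the equations defining $a_\ve$, $a'_\ve$ and all the junctions, for both values of $\ve$. Then
$$\eta(a_\ve)+\eta(a'_\ve)=\eta(a)+\eta(a')\pm\ve,$$
and we choose $\ve$ so that this is non-zero. A straight junction has $\eta(J_i)\ne0$, so it has a run of length $r$. The other junctions are conjugates of $b_i\ne1$, and they fall into two equally numerous types:
$$\iota(J_i)=\iota(a'_\ve)\,b_i\,\iota(a'_\ve)^{-1}\qquad\mbox{and}\qquad\iota(J_i)=\iota(a_\ve)^{-1}b_i\,\iota(a_\ve).$$
One of $\iota(a_\ve),\iota(a'_\ve)$ is not in $F$, and $F$ is malnormal in $F*\langle s\rangle$. So all junctions of one type have $\iota(J_i)\notin F$, and hence have a run of length $r$. This proves (c).

\smallskip
{\it Case $n=2$.} Take $W=w^N$ with $N$ divisible by 5. Each $b_i$ is now a power of $\omega$ with exponent at most $\nu$ in absolute value.

For (c), write $aa'=\omega^ic\,\omega^{i'}$, where $c$ either is 2-transversal, or commutes with $\omega$ and has $|c|\le p$. Choose $\ve$ with $|i+i'+\ve N|\ge N/2$. Each straight junction is conjugate to some $(\omega^jc)^{\pm1}$ with $|j|\ge N/2-\nu$. Its cyclic word contains $\omega^{\pm4}$, by Lemma 2.2(b) or trivially, so the junction itself contains $\omega^{\pm2}$. The other junctions are conjugates of $b_i\ne1$.

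For (b), write $t=\omega^ic\,\omega^{i'}$ with $c$ 2-transversal, and choose $\ve$ in the same way. We may assume $\lambda(v_\ve)>0$. Cutting at the straight indices shows that $\phi\tau^\ve(v_\ve)$ is conjugate to a product of $\lambda(v_\ve)$ factors $\omega^jc^*$, where $|j|\ge N/2-\nu$ and
$$c^*=c^{e}\omega^{j_1}c^{-e}\omega^{j_2}c^e\cdots c^{\pm1},\qquad j_1,j_2,\ldots\ne0,$$
is a word of length at most $\nu$ in $c,\omega$. Since $c,\omega$ freely generate a subgroup, $c^*$ does not commute with $\omega$. By Lemma 2.2(b), it suffices to show that $c^*$ is $(4\nu+1)$-transversal.

If $L$ and $cL$ have a common point $z$, then $z$ and $c^{-1}z$ lie within $2p$ of $1$. So $|c|\le4p$, and (T1) applies. If $L$ and $cL$ are disjoint, consider the lines $L$, $c^eL$, $c^e\omega^{j_1}c^{-e}L,\dots,c^*L$. The neighbours of each intermediate line project to two distinct points of it, because the exponents $j_1,j_2,\dots$ are non-zero. By (T3), $c^*L$ has the same projection to $L$ as $c^eL$. The same argument applies to $(c^*)^{-1}$, so $c^*$ is 2-transversal. $\Box$

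\medskip
The next lemma is the main step.

\hd{Lemma 3.2.} {\it Let $\tau$ be given by Lemma 3.1 for $S=(x,B)$, $V=\{v_0,v_1\}$ and $q=4$. Let $\phi:F_n\to F$ have non-cyclic image and non-degenerate restriction $\psi$ to $B$. If $\lambda(v_\ve)>2\ell$ and $m(\phi\tau^\ve(v_\ve))\le\ell$ for both $\ve=0,1$, then $\phi$ respects $S$.}

\hd{Proof.} Let $A$ be the least free factor of $F$ containing $\psi(w)$; it contains $\psi(B)$. Choose a basis $Y_1$ of $A$ minimizing $\|\psi(w)\|$, and conjugate $\phi$ by an element of $A$ so that $\psi$ is normalized. Then $\Wh(\omega)$, as a graph on $Y_1^\pm$, is connected and remains so after removal of any vertex. (This is also true if $A$ is cyclic.) Extend $Y_1$ to a basis $Y=Y_1\sqcup Y_2$ of $F$. Put $t=\phi(x)$ and $g_\ve=\phi\tau^\ve(v_\ve)$.

Suppose $t\in A$. Then we may replace $F$ by $A$, which is not cyclic. By Lemma 3.1(b), for some $\ve$ every edge of $\Wh(\omega)$ occurs more than $\ell$ times in $\Wh(g_\ve)$. This contradicts Lemma 2.1. So $t\notin A$.

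\smallskip
{\it Step 1: shortening $t$.} Let $t_0$ be a shortest word in the union of the double cosets $A\beta(t)A$, where $\beta$ ranges over the automorphisms of $F$ fixing $A$ pointwise. Replacing $\phi$ by $\beta\phi$, we have $t=at_0a'$ with $a,a'\in A$. The word $t_0$ begins and ends with letters of $Y_2^\pm$. Passing to a free factor of $F$, we may assume that every element of $Y_2$ occurs in $t_0$. If one of them occurs exactly once, counting inverses, then replacing it by $t$ gives a basis, and $\phi$ respects $S$. So assume that each occurs at least twice. We will reach a contradiction.

Let $\Delta=\Wh(t_0s)$, where $s$ is a new letter. Its edges are the turns inside $t_0$, and two edges joining $s^{\pm1}$ to the {\it ends} of $t_0$. By the ends we mean the last letter and the inverse of the first letter. For $Z\subseteq Y_2^\pm$, let $\cut(Z)$ be the number of edges of $\Delta$ leaving $Z$. The degrees in $\Delta$ satisfy $\deg z=\deg z^{-1}\ge2$ for $z\in Y_2^\pm$. If $z\in Z$ and $z^{-1}\notin Z$, then $\sigma_{Z\setminus\{z\},z}$ fixes $A$. So (1) and the minimality of $t_0$ give
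\begin{equation}
\cut(Z)\ge\deg z\qquad(z\in Z,\ z^{-1}\notin Z).
\end{equation}
It follows that
\begin{equation}
\cut(Z)\ge2\qquad\mbox{for every non-empty }Z\subseteq Y_2^\pm.
\end{equation}
Indeed, (4) gives this unless $Z=Z^{-1}$. In that case, a maximal subword of $t_0$ in the letters of $Z$ supplies two edges leaving $Z$.

\smallskip
{\it Step 2: choosing one of the two elements.} Consider the automorphisms of $F$ that fix $A$ pointwise and send $t_0$ to $dt_0d^{-1}$ for some $d\in A$. For each $\ve$, choose such an automorphism $\beta_\ve$, with $d=d_\ve$, that minimizes $\|\beta_\ve(g_\ve)\|$. In the notation of Lemma 3.1(c), we have $\beta_\ve\phi\tau^\ve(x)=a_\ve t_0a'_\ve$.

Fix the $\ve$ given by that statement, and put $g=\beta_\ve(g_\ve)$. The junctions $J_i$ are non-trivial words in $Y_1$. So the cyclic word $g$ is $t_0^{e_1}J_1\cdots t_0^{e_k}J_k$ with no cancellation, and $k>2\ell$. In $\Wh(g)$, every edge of $\Wh(\omega)$ and every turn inside $t_0$ occurs more than $\ell$ times. Each of the two ends of $t_0$ contributes $k$ edges joining that end to $Y_1^\pm$.

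Take $Z,y,Z'$ from Lemma 2.1 for $g$. The set $Y_1^\pm\setminus\{y\}$ lies in one part, say $Z'$. Thus $Z\subseteq Y_2^\pm$. Moreover, no turn inside $t_0$ joins $Z$ to $Z'$.

\smallskip
{\it Step 3: the case $y\in Y_2^\pm$.} Here $Y_1^\pm\subseteq Z'$, so neither end of $t_0$ lies in $Z$. Hence all edges of $\Delta$ leaving $Z$ go to $y$, and
$$\cut(Z)+\cut(Z\cup\{y\})=\deg y.$$
By (5), both summands are less than $\deg y$. This contradicts (4), applied to $Z$ and $y^{-1}$ if $y^{-1}\in Z$, and to $Z\cup\{y\}$ and $y$ otherwise.

\smallskip
{\it Step 4: the case $y\in Y_1^\pm$.} Now $\sigma=\sigma_{Z,y}$ fixes $A$ and inserts no letter inside $t_0$. If a turn inside $t_0$ joined $Z$ to $y$, then $A\sigma(t_0)A$ would contain a word shorter than $t_0$. So no turn inside $t_0$ leaves $Z$. By (5), both ends of $t_0$ lie in $Z$, and therefore $\sigma(t_0)=y^{-1}t_0y$.

In $\Wh(g)$ there are $2k$ edges from $Z$ to $Y_1^\pm$, and at most $\ell$ of them go to $Z'$. By (1),
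$$\|\sigma(g)\|\le\|g\|+\ell-(2k-\ell)<\|g\|.$$
So $\sigma\beta_\ve$ contradicts the choice of $\beta_\ve$. $\Box$

\medskip
It remains to make the weights large for all $\psi$ simultaneously.

\hd{Lemma 3.3.} {\it Let $V\subset F_n$ be a finite set of admissible elements, let $M\ge1$, and let $U$ be a proper subspace of $\mathrm{Hom}(F_n,\mathbb Q)$. There is a splitting $S$ with $\chi_S\notin U$ such that $\lambda(v)\ge M$ for all $v\in V$ and all non-degenerate $\psi$.}

\hd{Proof.} {\it Case $n=2$.} The weight does not depend on $\psi$. For a basis $x,y$, let $\mu_x(v)$ and $\mu_y(v)$ be the weights for $(x,\langle y\rangle)$ and $(y,\langle x\rangle)$. If both vanish, then each generator occurs in the cyclic word $v$ with alternating signs. So $v$ is conjugate to a power of $[x,y]$, which is excluded.

Pass to the basis $x,y'$, where $y=y'x^K$. If $\mu_y(v)=0$, the cyclic word is unchanged, with $y'$ in place of $y$. If $\mu_y(v)>0$, it acquires a syllable $x^j$ with $|j|\ge K-|v|$. So for large $K$ we have $\mu_x>0$ on $V$ in the new basis. Interchange the two generators, so that $\mu_y>0$ on $V$, and make such a change of basis again. For all large $K$ we get $\mu_x\ge M$ on $V$. The resulting homomorphisms $\chi_S$, given by $x\mapsto1$ and $y\mapsto K$, are pairwise non-proportional. So at most one of them lies in $U$.

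\smallskip
{\it Case $n\ge3$.} Start with any $S=(x,B)$ such that $\chi_S\notin U$. The weight depends only on $\ker\psi$, and every $F$ embeds in $F_2$. So it suffices to consider the set $X$ of homomorphisms $B\to F_2$ with non-cyclic image. Let $P(v)$ be the set of $\psi\in X$ for which $\lambda(v)<M$.

There are finitely many ways to cancel letters $x^{\pm1}$ in the cyclic word $v$, and each is available exactly when $\psi$ kills certain elements of $B$. So $P(v)$ is a finite union of solution sets of systems of equations $\psi(b)=1$. Embedding $F_2$ in $SL_2(\mathbb Z)$ and applying Hilbert's basis theorem (cf.\ \cite{G}), we see that such sets satisfy the descending chain condition.

Suppose $\psi_0\in P(v_0)$ for some $v_0\in V$. We will find an automorphism $\tau$, acting trivially on the abelianization, such that
\begin{equation}
P(\tau(v))\subseteq P(v)\ \mbox{ for all }v\in V,\qquad\psi_0\notin P(\tau(v_0)).
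\end{equation}
Replacing $V$ by $\tau(V)$ and repeating, we arrive after finitely many steps at an automorphism $\gamma$ with all $P(\gamma(v))$ empty. The splitting $\gamma^{-1}(S)$ then has the required weights, and its homomorphism is $\chi_S\gamma=\chi_S$.

For $\psi\in X$, let $\pi_\psi:F_n\to G=\langle x\rangle*F_2$ extend $\psi$ by $x\mapsto x$. Choose a basis $y_1,\dots,y_{n-1}$ of $B$ with all $\psi_0(y_i)\ne1$. Let $K$ exceed the length of $v_0$ in the basis $x,y_1,\dots,y_{n-1}$, and put
$$B^*=\langle x^{iK}y_ix^{iK}:1\le i\le n-1\rangle,\qquad S^*=(x,B^*).$$
In a reduced or cyclically reduced product of these generators, consecutive letters $y_i^{\pm1}$ are separated by some $x^j$ with $|j|\ge K$. Hence $v_0$ is not conjugate into $B^*$, and $\pi_{\psi_0}$ is injective on $B^*$. So $v_0$ has positive weight relative to $S^*$ and $\pi_{\psi_0}|_{B^*}$.

For every $\psi\in X$, the group $\pi_\psi(B^*)$ is non-cyclic, since $\pi_\psi(F_n)$ has rank at least 3. It is not conjugate into $F_2$, as exponent sums of $x$ show. Apply Lemma 3.1 to $S^*$ and $V$, with $q$ greater than $M$ and than the number of letters $x^{\pm1}$ in any $v\in V$. This gives $\tau$, which acts trivially on the abelianization. Use a basis of $G$ consisting of $x$ and a basis of $F_2$; normalizing by conjugation does not affect cyclic words. By Lemma 2.3(a), the word $\omega$ involves $x$.

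Let $v\in V$. If its weight relative to $S^*$ and $\pi_\psi|_{B^*}$ is zero, then $\pi_\psi\tau(v)$ is conjugate to $\pi_\psi(v)$. If this weight is positive, then by Lemma 3.1(b) one of the cyclic words $\pi_\psi(v)$, $\pi_\psi\tau(v)$ contains $\omega^{\pm q}$. The first has too few letters $x^{\pm1}$. So the second contains $\omega^{\pm q}$, and $\psi\notin P(\tau(v))$. This proves (6). $\Box$

\hd{Proof of Theorem 1.2.} Start with any $v_0\in O(u)$. For $i=1,\dots,n$, apply Lemma 3.3 to $\{u,v_{i-1}\}$ with $M=2\ell+1$. This gives a splitting $S_i=(z_i,B_i)$ such that $\chi_{S_i}$ is linearly independent of $\chi_{S_1},\dots,\chi_{S_{i-1}}$. Let $\tau_i:z_i\mapsto z_iW_i$ be given by Lemma 3.1 for $S_i$, the same two elements and $q=4$. Put $v_i=\tau_i(v_{i-1})$, and finally $v=v_n$. For later use, note that $\tau_n\cdots\tau_1$ acts trivially on $H_1(F_n;\mathbb Z/5)$.

Let $\phi$ satisfy the hypotheses, and put $H=\phi(F_n)$. Suppose $m(\phi(v_i))\le\ell$, as is the case for $i=n$. There are two possibilities.

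(i) The restriction of $\phi$ to $B_i$ is non-degenerate. By Lemma 3.2, $\phi$ respects $S_i$. Therefore $\phi\tau_i=\beta\phi$, where $\beta\in\Aut F$ sends $\phi(z_i)$ to $\phi(z_i)\phi(W_i)$ and fixes the complementary factor containing $\phi(B_i)$.

(ii) The restriction is degenerate. Since $H$ is not cyclic, $n\ge3$ and $\phi(B_i)$ is infinite cyclic. Then $\phi(W_i)=1$, so $\phi\tau_i=\phi$. The group $H$ is freely generated by $\phi(z_i)$ and a generator of $\phi(B_i)$.

In both cases $m(\phi(v_{i-1}))\le\ell$, and $\chi_{S_i}$ factors through $H$. By downward induction this holds for every $i$. So $H$ has rank $n$, and $\phi$ is injective because $F_n$ is Hopfian. Consequently (ii) never occurs, and $\phi$ respects all the $S_i$. By Lemma 2.5, $H$ is a free factor of $F$. $\Box$

\hd{Proof of Theorem 1.1.} If $u$ is not admissible, take $v=u$. By uniqueness of roots, $\phi([x_1,x_2])$ is conjugate to $[x_1,x_2]^{\pm1}$, and Nielsen's theorem applies.

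Now let $u$ be admissible, and write $u=\bar u^{\,e}$, where $\bar u$ is not a proper power. The group $\Aut F_n$ is transitive on non-zero vectors of $H_1(F_n;\mathbb Z/5)$. So there is an automorphism $\alpha$ such that the class of $\alpha(\bar u)$ in this group is twice that of $\bar u$. Construct $v$ as in the previous proof, with $\ell=m(u)$ and $v_0=\alpha(u)$. Then $v=\bar v^{\,e}$, and the class of $\bar v$ is also twice that of $\bar u$.

Suppose $\phi(u),\phi(v)\in O(u)$. Then $\phi(\bar u),\phi(\bar v)\in O(\bar u)$, so neither is trivial or a proper power. If the image of $\phi$ were cyclic, each of them would generate it. Identifying the image with $\mathbb Z$, we would get $\pm1\equiv\pm2\pmod5$, which is false. So the image is not cyclic. By Theorem 1.2 it is a free factor of rank $n$, and $\phi$ is an automorphism. $\Box$

\hd{Proof of Corollary 1.3.} The ``only if'' part is clear. For the converse, take the $v$ of the previous proof for $u=x_1$, so that $\ell=1$, and define $\phi$ by $x_i\mapsto t_i$. The same congruence excludes a cyclic image, and Theorem 1.2 applies. $\Box$

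\hd{Proof of Corollary 1.4.} The function $m$ is constant on $\Aut F$-orbits. Apply Theorem 1.2 with $\ell$ equal to its maximum on the given orbits. $\Box$

\end{document}
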